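\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\kk{\Bbbk}
\def\FF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\bS{\mathbb{S}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\wnot{w_\mathrm{o}}
\def\La{\Lambda}
\def\bM{\overline{M}}
\def\bZ{\overline{Z}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}

\begin{document}
\addtocounter{section}{-1}
\title[Factorization parameters and their inversion heights]{Noncommutative factorization parameters and their inversion heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
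\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to solve the factorization problem for noncommutative double Bruhat cells directly in terms of the given matrix, and to find how many nested inversions a solution requires.

The problem goes back to the work of G. Lusztig \cite{l} on total positivity. A reduced word $\ii=(i_1,\ldots,i_m)$ for a pair $(u,v)\in S_n\times S_n$ defines a product
$$x=h\,x_{i_1}(t_1)\cdots x_{i_m}(t_m)$$
of a diagonal matrix and elementary matrices. This product lies in the double Bruhat cell $G^{u,v}=BuB\cap B^-vB^-$, and one wants to recover the {\it factorization parameters} $t_k$ from $x$. The commutative case was settled by A. Berenstein, S. Fomin and A. Zelevinsky \cite{bfz,bz,fz}.

A. Berenstein and V. Retakh \cite{br} treated matrices over a skew field. According to their main theorem, if $x$ admits such a factorization, then every $t_k$ is a ratio of two quasiminors of another matrix, the {\it twist} of $x$. For certain standard words they also removed the twist from the answer. Later the commutative twist was extended to Grassmannians, positroid varieties and Richardson varieties \cite{ms,musp,gl}. On the noncommutative side, A. Goncharov and M. Kontsevich \cite{gk} constructed quasideterminantal coordinates on configurations of flags and on local systems, and related structures for spin groups appeared in \cite{gknw}.

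A commutative rational function needs only one division. For a noncommutative one, the least number of nested inversions, called its {\it inversion height}, is a basic invariant. C. Reutenauer \cite{r} proved the conjecture of I. Gelfand and V. Retakh that the entries of the inverse of a generic $n\times n$ matrix have height $n$. The formulas of \cite{br} invert quasiminors of a matrix which is itself built from $x^{-1}$ and from Gauss decompositions. Read literally, they nest up to about $2n$ inversions. As far as we know, the true heights have not been determined before. We prove the following.

\begin{itemize}
\item Over {\it any} ring, and for any $u$, $v$, $\ii$, we give a necessary and sufficient condition for the factorization to exist. Each $t_k$ is, up to sign, a quasideterminant or a difference of two quasideterminants of explicit matrices that are linear in $x$ (Theorem \ref{th:factor} and Corollary \ref{cor:uv}).
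\item Over any skew field, and for any $u$, $v$, $\ii$, all parameters have height at most $n$. This bound is attained for every $n\ge 2$ (Theorem \ref{th:main}). So factoring a matrix along an arbitrary word needs no deeper nesting than inverting a generic matrix.
\item For a generic matrix we find the {\it exact} height of every parameter, for every word (Theorem \ref{th:main}).
\item For unitriangular matrices the optimal bound is $\lfloor (n-1)/2\rfloor$ (Theorem \ref{th:unipotent}).
\end{itemize}
On cells other than the open one we obtain these bounds, but not the height of each individual parameter.

Here is the plan of the paper.

Section \ref{sec:prelim} collects general tools for estimating heights. They follow Reutenauer's method of linear representations, and we claim no novelty for them. In Section \ref{sec:basic} we introduce {\it chamber matrices} and solve the factorization problem in terms of them. Section \ref{sec:examples} illustrates the formulas. Section \ref{sec:heights} contains the main theorem. Its core is the computation of the narrowest band form of a chamber matrix. Section \ref{sec:unipotent} deals with the unipotent subgroup.

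\section{Quasideterminants and inversion height}
\label{sec:prelim}

\subsection{Definition of inversion height}
Rings are associative with $1$. If $A$ is an invertible matrix, $b$ is a column and $c$ is a row, one has the quasideterminant (see \cite{ggrw})
$$\begin{vmatrix}A&b\\ c&\boxed{a}\end{vmatrix}=a-cA^{-1}b\ .$$
We write $|X|_{ij}$ for the quasideterminant of $X$ with the entry $(i,j)$ boxed, and $X_{I,J}$ for the submatrix with rows $I$ and columns $J$. Over a skew field, $\Det$ is the Dieudonn\'e determinant; identities involving it hold modulo commutators.

Let $\FF$ be a skew field, $\kk$ a central subfield, and $\cA\subset\FF$ a $\kk$-subalgebra. Put $\cA_0=\cA$, and let $\cA_{w+1}$ be the ring generated by $\cA_w$ and the inverses of its nonzero elements. The {\it height} $\hgt\phi$ is the least $w$ with $\phi\in\cA_w$. In our applications $\cA$ is generated by the entries of the matrix $x$ to be factored.

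Call a square matrix over $\cA$ {\it $w$-banded} if its entry $(i,j)$ is zero for $i-j>w$ and lies in $\kk$ for $i-j=w$.

\begin{lemma}\label{le:band}
If a $w$-banded matrix $L$ is invertible over $\FF$, then the entries of $L^{-1}$ lie in $\cA_w$.
\end{lemma}

\begin{proof}
We use induction on $w$, for all $\kk,\cA,\FF$ at once. The case $w=0$ is clear. For $w>0$ add a central variable $\varepsilon$ to all entries of the first subdiagonal. The resulting matrix $L_\varepsilon$ is invertible over $\FF[[\varepsilon]]$. Deleting its first row and last column gives a matrix $L'+\varepsilon I$. This matrix is invertible over $\FF((\varepsilon^{-1}))$, hence over $\FF(\varepsilon)$, and it is $(w-1)$-banded for $\kk((\varepsilon))\subset\cA((\varepsilon))\subset\FF((\varepsilon))$. To obtain $L_\varepsilon^{-1}$ from $(L'+\varepsilon I)^{-1}$ one inverts a single quasideterminant. So the entries of $L_\varepsilon^{-1}$ lie in $\cA((\varepsilon))_w$. To invert a Laurent series one only has to invert its lowest coefficient, so $\cA((\varepsilon))_w\subset\cA_w((\varepsilon))$ (cf.\ \cite{hs}). Now take constant terms.
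\end{proof}

\subsection{Linear pencils and their factors}
In this subsection $\cA$ is the free $\kk$-algebra on finitely many variables $x_\alpha$, and $\FF$ is its universal skew field of fractions, the {\it free field} \cite{c}.

A {\it pencil} is a square matrix $L=L_0+\sum L_\alpha x_\alpha$, whose coefficients we view as $\kk$-linear maps $P\to Q$. Pencils are {\it equivalent} if they differ by changes of bases in $P$ and $Q$. The {\it width} of $L$ is the least $w\ge0$ such that $L$ is equivalent to a $w$-banded pencil. For subspaces $P'\subset P''\subset P$ put
$$\nu(P',P'')=\dim\Big(L_0P'+\sum_\alpha L_\alpha P''\Big)-\dim P'\ .$$
Choosing adapted bases, we see that the width is
\begin{equation}\label{eq:width}
\min\ \max_j\ \nu(P_j,P_{j+1})\ ,
\end{equation}
the minimum being taken over complete flags $0=P_0\subset P_1\subset\cdots$ in $P$.

A pencil is {\it full} if it is invertible over $\FF$. By universality, this is so whenever it becomes invertible at some values of the variables in $\kk$. For a full pencil $\nu(P',P'')\ge\nu(P',P')\ge0$. Call $T\subset P$ {\it tight} if $\nu(T,T)=0$. Tight subspaces correspond to block triangular forms with square diagonal blocks. For tight $T$ the dimension formula gives
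\begin{equation}\label{eq:submod}
\nu(P'\cap T,P''\cap T)+\nu(P'+T,P''+T)\le\nu(P',P'')\ .
\end{equation}
In particular, tight subspaces are closed under sums and intersections, and the Jordan--H\"older theorem applies. The diagonal blocks of a finest block triangular form are unique up to order and equivalence; we call them the {\it factors} of $L$. A pencil with one factor is {\it simple}, and $[L:M]$ is the multiplicity of a simple $M$ in $L$. By (\ref{eq:width}) and (\ref{eq:submod}), the width of a factor is at most the width of $L$. For example, an $a\times a$ matrix of distinct variables is simple of width $a$.

A {\it representation} of $\phi\in\FF$ is an expression $\phi=\lambda L^{-1}\mu$, where $L$ is a full pencil, $\lambda$ is a row over $\kk$ and $\mu$ is a column over $\kk$. Every $\phi$ has one. We need a result of P. M. Cohn and C. Reutenauer.

\begin{theorem}[{\cite[Theorem 1.4]{cr}}]\label{th:CR}
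Let $(\lambda',L',\mu')$ be a representation of $\phi$ of minimal size. Then every representation of $\phi$ has, in suitable bases, the block triangular form
$$\lambda=(0\ \ \lambda'\ \ *),\qquad
L=\begin{pmatrix}*&*&*\\0&L'&*\\0&0&*\end{pmatrix},\qquad
\mu=\begin{pmatrix}*\\ \mu'\\0\end{pmatrix}.$$
\end{theorem}

The homomorphism in the next lemma is a version of Cohn's divisor map \cite[Chapter 7]{c}.

\begin{lemma}\label{le:ord}
For each nonconstant simple pencil $M$ there is a homomorphism $\ord_M:\FF^\times\to\ZZ$ such that $\ord_M\Det L=[L:M]$ for all full pencils $L$. If $\ord_M\phi<0$, then $\hgt\phi$ is at least the width of $M$.
\end{lemma}

\begin{proof}
For $\phi=\lambda L^{-1}\mu\ne0$ put
$$L^\sharp=\begin{pmatrix}\lambda&0\\ L&\mu\end{pmatrix},\qquad \ord_M\phi=[L^\sharp:M]-[L:M]\ .$$
By Theorem \ref{th:CR} this number does not depend on the representation. A product $\phi_1\phi_2$ is represented by
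\begin{equation}\label{eq:product}
\lambda=(\lambda_1\ \ 0),\qquad L=\begin{pmatrix}L_1&-\mu_1\lambda_2\\0&L_2\end{pmatrix},\qquad \mu=\begin{pmatrix}0\\ \mu_2\end{pmatrix}.
\end{equation}
Using the entry $1$ as a pivot in
$$\begin{pmatrix}\lambda_1&0&0&0\\ L_1&\mu_1&0&0\\0&1&\lambda_2&0\\0&0&L_2&\mu_2\end{pmatrix},$$
we find that $[L^\sharp:M]=[L_1^\sharp:M]+[L_2^\sharp:M]$. So $\ord_M$ is a homomorphism.

Let $\phi$ be a nonzero entry of $L^{-1}$ and $L'$ the complementary submatrix of $L$. Then $L^\sharp$ is block triangular with blocks $1,L',1$, and $\Det L'=\pm\phi\Det L$. Induction on the size gives $\ord_M\Det L=[L:M]$.

Finally, every $\phi\in\cA_w$ has a $w$-banded representation. Indeed, scalars and variables have unitriangular ones. Direct sums and (\ref{eq:product}) preserve $w$-bandedness. And $-\phi^{-1}$ is an entry of the inverse of $L^\sharp$, which is $(w+1)$-banded if $L$ is $w$-banded. If $\ord_M\phi<0$, then $M$ is a factor of this representation, so its width is at most $w$.
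\end{proof}

\section{Basic factorizations over an arbitrary ring}
\label{sec:basic}

\subsection{Chamber matrices}
Let $x$ be an $n\times n$ matrix over a ring $R$, where $n\ge2$. Let $V=R^n$ be the right module of columns, with standard basis $e_1,\ldots,e_n$. Define linear forms $f_z$ on $V$, for $z\in\ZZ/2n\ZZ$, as follows. For $1\le j\le n$, the value $f_j(\xi)$ is the $j$-th coordinate of $\xi$, and $f_{n+j}(\xi)$ is the $(n+1-j)$-th coordinate of $x\xi$.

Let $Z_a$ be the matrix with rows $f_{a+1},\ldots,f_{a+n}$. Up to permutations it is block triangular, with an identity block and a corner submatrix $\bZ_a$ of $x$. This is the lower left corner of size $a$ if $0\le a\le n$, and the upper right corner of size $2n-a$ if $n\le a\le 2n$.

An {\it arc} is a set $(a,b]=\{a+1,\ldots,b\}\subset\ZZ/2n\ZZ$. To a list of disjoint arcs $(a_s,b_s]$, $1\le s\le r$, of total length $n$ we attach the $nr\times nr$ matrix of the map
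\begin{equation}\label{eq:M}
V^r\ni(\xi_1,\ldots,\xi_r)\mapsto\Big(\sum_s\xi_s;\ \ f_z(\xi_s)\text{ for } 1\le s\le r,\ b_s<z\le a_s+n\Big).
\end{equation}
Its entries are zeros, ones and entries of $x$.

\begin{definition}
Let $\La\subset\ZZ/2n\ZZ$ have $n$ elements. Its {\it blocks} are the maximal arcs $(a_s,b_s]$ contained in it; the $a_s$ are the {\it left ends} and the $b_s$ the {\it right ends}. The {\it chamber matrix} $M_\La$ is the matrix (\ref{eq:M}) of the list of blocks.
\end{definition}

For $p\in\La$ and $q\notin\La$ we modify this list in two ways. If $p+1\in\La$, cut the block $(a,b]\ni p$ into $(a,p]$ and $(p,b]$. If $q-1\notin\La\setminus\{p\}$, add the empty arc $(q-1,q-1]$. The list now has an arc, numbered $s$, with last element $p$, and another arc, numbered $s'$, with right end $q-1$. Let $N=N^\La_{pq}$ be its matrix (\ref{eq:M}). Let $e$ be the unit column marking the row $f_q(\xi_{s'})$, and let $\tilde f$ be the row $f_p(\xi_s)$. Put
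\begin{equation}\label{eq:c}
c^\La_{pq}=\begin{vmatrix}N&e\\ \tilde f&\boxed{0}\end{vmatrix}.
\end{equation}

\begin{lemma}\label{le:cut}
Row and column operations over $\ZZ$ bring $N^\La_{pq}$ to a block triangular form. Its diagonal blocks are $M_\La$, together with $Z_p$ if $p+1\in\La$, and $Z_{q-1}$ if $q-1\notin\La\setminus\{p\}$.
\end{lemma}

\begin{proof}
The empty arc contributes $Z_{q-1}$. Let $\xi',\xi''$ be the variables of $(a,p]$ and $(p,b]$, and pass to $\xi=\xi'+\xi''$ and $\xi'$. For $b<z\le a+n$ replace the row $f_z(\xi'')$ by $f_z(\xi)$. The other rows of these two arcs are $f_z(\xi')$ for $p<z\le a+n$ and $f_z(\xi)-f_z(\xi')$ for $a+n<z\le p+n$. Up to signs they give $Z_p$.
\end{proof}

When all $Z_a$ are invertible, let $\tau_j$ be the first column of $Z_{j-1}^{-1}$. Thus $f_j(\tau_j)=1$ and $f_z(\tau_j)=0$ for $j<z<j+n$. Let $\tau_\La$ be the matrix with columns $\tau_j$, $j\in\La$. In the commutative case these are the twist vectors of \cite{ms,musp}. We use them only in proofs.

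\begin{lemma}\label{le:tau}
Suppose that all $Z_a$ are invertible.

(a) For $0\le b-a\le n$, the $\tau_j$ with $j\in(a,b]$ form a basis of the common kernel of $f_{b+1},\ldots,f_{a+n}$.

(b) $M_\La$ is invertible if and only if $\tau_\La$ is. Over a skew field,
$$\Det M_\La=\pm\Det\tau_\La\prod_s\Det Z_{a_s}\ .$$

(c) If $M_\La$ is invertible and $q\notin\La$, then $\tau_q=\sum_{p\in\La}\tau_pc^\La_{pq}$. If $\tau_{\La\setminus\{p\}\cup\{q\}}$ is invertible as well, then $c^\La_{pq}$ is a unit.
\end{lemma}

\begin{proof}
The matrix $Z_a(\tau_{a+1},\ldots,\tau_b)$ consists of a unitriangular block on top of zeros, which gives (a). Multiply $M_\La$ on the right by $\bigoplus_s Z_{a_s}^{-1}$. The rows $f_z(\xi_s)$ become coordinates, and the remaining $n\times n$ block is $\tau_\La$ times a unitriangular matrix. This gives (b).

For (c), write $\tau_q=\sum_{j\in\La}\tau_jc_j$. To each arc of the modified list assign the vector $-\sum\tau_jc_j$, summed over that arc, and add $\tau_q$ to the vector of the arc $s'$. The resulting $\xi$ satisfies $N\xi=e$ and $\tilde f\xi=-c_p$. Since $N$ is invertible by Lemma \ref{le:cut}, we get $c_p=c^\La_{pq}$. Under the last hypothesis, each of $\tau_p$ and $\tau_pc_p$ is a basis of $V$ modulo the other $\tau_j$, $j\in\La$. So $c_p$ is a unit.
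\end{proof}

\subsection{Factorization problem for the open cell}
We use the elementary matrices of \cite{br}. For $1\le i<n$, the matrices $x_i(t)$ and $x_{-i}(t)$ differ from the identity only in rows and columns $i,i+1$, where they have the blocks
$$\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}t^{-1}&0\\1&t\end{pmatrix}.$$
A {\it double reduced word} $\ii=(i_1,\ldots,i_m)$ for $(u,v)$ is a shuffle of a reduced word for $u$ in negative letters and a reduced word for $v$ in positive letters. An {\it $\ii$-factorization} is an expression
$$x=h\,x_\ii(t)=\mathrm{diag}(h_1,\ldots,h_n)\,x_{i_1}(t_1)\cdots x_{i_m}(t_m),\qquad h_j,t_k\in R^\times .$$

First let $u=v=\wnot$ be the longest permutation. Write $s_i=(i,i+1)$ for $i>0$ and $s_i=1$ for $i<0$. For $0\le k\le m$ and $0\le i\le n$ put
$$u_k=s_{-i_m}\cdots s_{-i_{k+1}},\qquad v_k=s_{i_m}\cdots s_{i_{k+1}},\qquad \La^i_k=u_k[1,i]\cup(n+v_k[i+1,n])\ .$$
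Note that $\La^i_0=(n-i,2n-i]$ and $\La^i_m=(n+i,2n+i]$ run through all arcs of length $n$. Put $\epsilon_k(j)=(-1)^{\#\{l>j\,:\,u_k(l)<u_k(j)\}}$. To a position $k\in[1,m]$ we attach
\begin{equation}\label{eq:data}
\begin{gathered}
i=|i_k|,\qquad p=u_k(i),\qquad q=u_k(i+1),\\
\La=\La^i_k,\qquad \La'=\La^i_{k-1},\qquad \epsilon=\epsilon_k(i)\epsilon_k(i+1)\ .
\end{gathered}
\end{equation}

\begin{theorem}\label{th:factor}
Let $R$ be any ring and $\ii$ a double reduced word for $(\wnot,\wnot)$. A matrix $x$ has an $\ii$-factorization if and only if all $Z_a$ and all $M_{\La^i_k}$ are invertible. The factorization is then unique, and
\begin{equation}\label{eq:t}
h_j=(-1)^{n-j}\big|x_{[j,n],[1,n+1-j]}\big|_{j,n+1-j}\ ,\qquad
t_k=\begin{cases}-\epsilon\,c^\La_{pq}&\text{if $i_k<0$,}\\ \epsilon\,(c^{\La'}_{pq}-c^\La_{pq})&\text{if $i_k>0$.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
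{\it Sufficiency.} Let $A^i_k$ be spanned by the $\tau_j$ with $j\in u_k[1,i]$, and $B^i_k$ by the $\tau_{n+j}$ with $j\in v_k[i+1,n]$. By Lemma \ref{le:tau}, $V=A^i_k\oplus B^i_k$. Define the columns $g^j_k$ of a matrix $g_k$ by
\begin{equation}\label{eq:g}
g^j_k\in B^{j-1}_k,\qquad g^j_k\equiv\epsilon_k(j)\tau_{u_k(j)}\pmod{A^{j-1}_k}\ .
\end{equation}
For each $i$ the first $i$ columns form a basis of $A^i_k$, and hence the others form a basis of $B^i_k$. We claim that $t_k$ in (\ref{eq:t}) is a unit and that $g_k=g_{k-1}x_{i_k}(t_k)$. In the notation (\ref{eq:data}), Lemma \ref{le:tau}(c) gives
\begin{equation}\label{eq:two columns}
g^i_k\equiv\epsilon_k(i)\tau_p,\qquad g^{i+1}_k\equiv\epsilon_k(i+1)(\tau_q-\tau_pc^\La_{pq})\pmod{A^{i-1}_k}\ .
\end{equation}

Case I: $i_k<0$. Here $p<q$ and $\La'=\La\setminus\{p\}\cup\{q\}$, so $t_k$ is a unit. In passing from $k$ to $k-1$ only $A^i$ changes, and $\epsilon_{k-1}(i)=-\epsilon_k(i+1)$, $\epsilon_{k-1}(i+1)=\epsilon_k(i)$. The columns $i,i+1$ of $g_kx_{-i}(t_k)^{-1}$ are $g^i_kt_k-g^{i+1}_k$ and $g^{i+1}_kt_k^{-1}$. By (\ref{eq:two columns}) they satisfy (\ref{eq:g}) for $k-1$, and the claim follows.

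Case II: $i_k>0$. Now only $B^i$ changes, so only the column $i+1$ changes. The difference $g^{i+1}_k-g^{i+1}_{k-1}$ lies in $A^i_k\cap B^{i-1}_k=g^i_kR$. Comparing (\ref{eq:two columns}) for $\La$ and $\La'$, we see that it equals $g^i_kt_k$. Let $d=n+v_k(i)$ be the element of $\La'\setminus\La$. Expand $\tau_q$ in the basis $\tau_{\La'}$, and then expand $\tau_d$ in the basis $\tau_\La$. This gives $c^\La_{pq}=c^{\La'}_{pq}+c^\La_{pd}c^{\La'}_{dq}$, that is,
\begin{equation}\label{eq:t product}
t_k=-\epsilon\,c^\La_{pd}\,c^{\La'}_{dq}\ .
\end{equation}
Both factors are units, since $\La\setminus\{p\}\cup\{d\}=\La^{i-1}_k$ and $\La'\setminus\{d\}\cup\{q\}=\La^{i+1}_k$. The claim follows. (Formula (\ref{eq:t product}) is the counterpart of the ratio of quasiminors in \cite{br}.)

By Lemma \ref{le:tau}(a), both $A^i_m$ and $xA^i_0$ are spanned by $e_1,\ldots,e_i$, and both $B^i_m$ and $xB^i_0$ by $e_{i+1},\ldots,e_n$. So $g_m=I$ and $h=xg_0$ is an invertible diagonal matrix. Hence $x=h\,x_\ii(t)$. Finally, $h_j$ is the $j$-th coordinate of $(-1)^{n-j}x\tau_{n+1-j}$, which is the quasiminor in (\ref{eq:t}).

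{\it Necessity.} Given a factorization, put $g_k=(x_{i_{k+1}}(t_{k+1})\cdots x_{i_m}(t_m))^{-1}$. Let now $A^i_k$ be spanned by the first $i$ columns of $g_k$, and $B^i_k$ by the others. We claim that there are vectors $\pi_1,\ldots,\pi_{2n}$ such that, for all $k$ and $i$, the $\pi_j$ with $j\in u_k[1,i]$ form a basis of $A^i_k$, and the $\pi_{n+j}$ with $j\in v_k[i+1,n]$ form a basis of $B^i_k$.

Start with $\pi_j=\pi_{n+j}=e_j$, and suppose that the claim holds for all indices $\ge k$. If $i_k=-i$, the only new module is $A^i_{k-1}$. Modulo $A^{i-1}_k$ it has the basis $g^i_kt_k-g^{i+1}_k\equiv\pi_q\alpha+\pi_p\beta$, where $\alpha$ is a unit. Replace $\pi_q$ by $\pi_q+\pi_p\beta\alpha^{-1}$. The earlier spans do not change, because $p$ precedes $q$ in $u_l$ for every $l\ge k$. If $i_k=i$, the only new module is $B^i_{k-1}$, with basis $g^{i+1}_k-g^i_kt_k$ modulo $B^{i+1}_k$. Since $t_k$ is a unit, we can in the same way correct $\pi_{n+v_k(i)}$ by a multiple of $\pi_{n+v_k(i+1)}$. This proves the claim.

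Thus the $\pi_j$, $j\in\La^i_k$, form a basis of $V$. Since $g_m=I$ and $xg_0=h$, the claim for $k=m$ and $k=0$ shows that $f_j(\pi_j)$ is a unit and $f_z(\pi_j)=0$ for $j<z<j+n$. So $Z_a(\pi_{a+1},\ldots,\pi_{a+n})$ is triangular with units on the diagonal. Hence $Z_a$ is invertible and $\pi_j\in\tau_jR^\times$. By Lemma \ref{le:tau}(b) all $M_{\La^i_k}$ are invertible.

{\it Uniqueness.} We have just seen that $x$ determines all $A^i_k$ and $B^i_k$. Given $g_k$, the parameter $t_k$ is determined by the condition $g^i_kt_k-g^{i+1}_k\in A^i_{k-1}$ if $i_k<0$, and by $g^{i+1}_k-g^i_kt_k\in B^i_{k-1}$ if $i_k>0$. Descending induction on $k$ completes the proof.
\end{proof}

\subsection{Factorizations for arbitrary $u$ and $v$}
Let $\ii$ be a double reduced word for any pair $(u,v)$. Choose $\jj$ so that the concatenation $\ii\jj$ is a double reduced word for $(\wnot,\wnot)$, and put $y=x_\jj(1,\ldots,1)\in GL_n(\ZZ)$.

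\begin{corollary}\label{cor:uv}
A matrix $x$ over $R$ has an $\ii$-factorization if and only if $xy$ satisfies the invertibility conditions of Theorem \ref{th:factor} for $\ii\jj$, and (\ref{eq:t}) gives the value $1$ at all positions of $\jj$. The factorization is unique and is given by (\ref{eq:t}) applied to $xy$. If $R$ is a skew field and $x\in G^{u,v}$, the invertibility conditions alone suffice.
\end{corollary}

\begin{proof}
Only the last assertion needs an argument. Write $xy=x'y'$ with $x'=h\,x_\ii(t)$ and $y'=x_\jj(t')$. A decomposition of an element of $B\wnot B$ into factors from $BuB$ and $Bu^{-1}\wnot B$ is unique up to $B$, and the same holds for $B^-$ and $v$. So $y(y')^{-1}=x^{-1}x'$ is diagonal. Uniqueness of $\jj$-factorizations gives $t'=(1,\ldots,1)$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Two factorizations in $GL_2$}
Here $h_1=-|x|_{12}$ and $h_2=x_{21}$. For $\ii=(-1,1)$ formula (\ref{eq:t}) gives
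$$t_1=x_{21}^{-1}x_{22}-x_{11}^{-1}x_{12},\qquad t_2=x_{11}^{-1}x_{12}\ ,$$
and for $\ii=(1,-1)$ it gives
$$t_1=-|x|_{12}^{-1}x_{11}-x_{22}^{-1}x_{21},\qquad t_2=x_{21}^{-1}x_{22}\ .$$
We will see that the two nested inversions in the second $t_1$ cannot be avoided.

\subsection{A chamber matrix in $GL_3$}
For $\La=\{1,3,5\}$ the rows of $M_\La$ are
$$\xi_1+\xi_2+\xi_3;\quad f_2(\xi_1),\ f_3(\xi_1);\quad f_4(\xi_2),\ f_5(\xi_2);\quad f_6(\xi_3),\ f_1(\xi_3)\ .$$
Eliminating the constant rows leaves, up to sign, the matrix
$$\begin{pmatrix}x_{31}&x_{32}&x_{33}\\ x_{21}&x_{22}&x_{23}\\ 0&x_{12}&x_{13}\end{pmatrix}.$$
It is not a submatrix of $x$. It has size $3$, but it is $2$-banded, so its inverse needs only two nested inversions.

\section{Factorization parameters and their heights}
\label{sec:heights}

\subsection{The main theorem}
Consider the circle $\bS=\mathbb R/2n\ZZ$, with halves $\bS_-=[0,n]$ and $\bS_+=[n,2n]$. We identify $j\in\ZZ/2n\ZZ$ with the {\it cell} $[j-1,j]$, so that a block $(a,b]$ becomes the closed arc $[a,b]$. For $X\subset\bS$ we write $|X|$ for its length. The {\it altitude} $\alt$ of a point or of a closed set is its distance from $0$ in $\bS$.

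The {\it gaps} of an $n$-element set $\La$ are the blocks of its complement. The {\it summit} is the gap containing the point $n$ if there is one, and otherwise the block containing this point.

\begin{definition}
If $\La$ has one block, put $w(\La)=0$. Suppose that it has $r\ge2$ blocks. Let $\theta(\La)$ be the second largest of the altitudes of their $2r$ ends, counted with multiplicity. Let $d_1\ge d_2\ge\cdots$ be the altitudes of the cells in the other gaps if the summit is a gap, and of the cells in the other blocks if the summit is a block. Put
$$\eta(\La)=\max_l\,(d_l+l),\qquad w(\La)=\min(\theta(\La),\eta(\La))\ .$$
\end{definition}

Note that $w(\La)\le\theta(\La)\le n-1$ for $r\ge2$.

\begin{theorem}\label{th:main}
(a) Let $\ii$ be a double reduced word for any $(u,v)\in S_n\times S_n$, and let $x=h\,x_\ii(t)$ be an $\ii$-factorization over any skew field. Then all $h_j$ and $t_k$ have height at most $n$ in the entries of $x$.

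(b) Let $x=(x_{ij})$ be the generic matrix over the free field on the $x_{ij}$, with any ground field $\kk$. Let $\ii$ be any double reduced word for $(\wnot,\wnot)$. Then $x$ has an $\ii$-factorization. In the notation (\ref{eq:data}), the height of $t_k$ is exactly the largest of the following numbers:
$$w(\La);\qquad w(\La')\ \text{ if } i_k>0;\qquad p\ \text{ if } p+1\in\La\cup\La';\qquad q-1\ \text{ if } q-1\notin\La\cup\La'.$$
In particular, $\hgt t_1=n$ if $i_1=1$, so the bound in (a) is optimal.
\end{theorem}

We deduce this from the following result, in which $x$ is generic.

\begin{theorem}\label{th:width}
If $\La$ has at least two blocks, then $M_\La$ is equivalent to a block triangular pencil with two diagonal blocks: an identity matrix and a nonconstant simple pencil $\bM_\La$ of width $w(\La)$.
\end{theorem}

\begin{example}
Both terms in the definition of $w$ are needed. For $n=4$ and $\La=\{1,3,5,8\}$ one has $\theta=3$, $\eta=4$. For $n=6$ and $\La=\{2,3,4,9,10,12\}$ one has $\theta=4$, $\eta=2$. For $\La=\{1,3,\ldots,2n-1\}$ the pencil $\bM_\La$ has size $\binom n2$, but its width is only $n-1$. For $n=3$ and $\ii=(-2,-1,-2,2,1,2)$ the heights of $t_1,\ldots,t_6$ are $1,2,2,2,1,1$.
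\end{example}

The next three subsections prove Theorem \ref{th:width}. Fix $\La$ with blocks $[a_s,b_s]$, $1\le s\le r$, numbered in cyclic order, where $r\ge2$. All blocks and gaps are then shorter than $n$. The pencil $M_\La$ is full: $\La$ occurs as some $\La^i_k$ for a suitable word $\ii$, and Theorem \ref{th:factor} applies to $x_\ii(1,\ldots,1)$.

\subsection{Reduction to flags in a hyperplane}
Let $E=\{\zeta\in\kk^r:\sum\zeta_s=0\}$. For $z\in\bS$ let $H(z)$ be the set of blocks contained in the half circle $[z-n,z]$. Thus $s\in H(z)$ if and only if $z\in[b_s,a_s+n]$. No half circle contains all blocks, so the projection $E\to\kk^{H(z)}$ is onto. Let $K(z)$ be its kernel, and let $\rk_z(E')$ be the dimension of the image of a subspace $E'\subset E$. We write $H_j$ and $K_j$ for the values of $H$ and $K$ inside the cell $j$.

The constant rows of $M_\La$ are linearly independent. They vanish exactly when, for each $j\in[1,n]$, the $j$-th coordinates of $\xi_1,\ldots,\xi_r$ form a vector of $K_j$. Eliminating them leaves the homogeneous pencil
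$$\bM_\La:\quad P=\bigoplus_{j=1}^nK_j\longrightarrow Q=\bigoplus_{i=1}^n\kk^{H_{2n+1-i}}\ ,$$
in which the coefficient of $x_{ij}$ is the projection $K_j\to\kk^{H_{2n+1-i}}$. Here $Q\ne0$, since $[b_s,a_s+n]\subset\bS_-$ only for a block containing $0$. Put
$$\rho(E')=\int_{\bS_+}\rk_z(E')\,dz,\qquad \kappa(E')=\int_{\bS_-}(\dim E'-\rk_z(E'))\,dz,\qquad \delta=\rho-\kappa\ .$$

Call the left end $a_s$ {\it active} for $E'$ if, on $E'$, the coordinate $\zeta_s$ is not a linear combination of the other coordinates indexed by $H(a_s+n)$. Define active right ends $b_s$ in the same way, using $H(b_s)$. An active end stays active when $E'$ grows. No end is active for $0$, and all are active for $E$. For $z\notin\ZZ$ put
$$\psi(z)=\rk_z(E')-\#\{\text{active left ends in }[z-n,z]\}\ ,$$
and let $\chi$ be the indicator function of $\La\subset\bS$.

\begin{lemma}\label{le:chords}
(a) $\delta(E')\ge0$, with equality only for $E'=0$ and $E'=E$.

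(b) $\psi\ge-\chi$, with equality if $E'=E$.

(c) If the number of active left ends equals $\dim E'$, then $\psi\ge0$.
\end{lemma}

\begin{proof}
We use the affine permutation attached to a subspace in \cite{kls}. Extend the numbering of blocks periodically to the real line. For each $s$ let $s'\ge s$ be least such that $\zeta_s$ is a combination of $\zeta_{s+1},\ldots,\zeta_{s'}$ on $E'$. Then $s'\le s+r-1$. Put $C_s=[a_s,b_{s'}]$.

The rank of a sequence of consecutive coordinates is the number of arcs $C_s$ which start at one of the corresponding blocks and extend beyond the last of them. Take $r$ consecutive coordinates, and put $d=\dim E'$. We see that every gap is covered by $d$ of the arcs $C_1,\ldots,C_r\subset\bS$, and hence every block by $d+1$ of them.

Also, $\rk_z(E')$ is $|H(z)|$ minus the number of arcs $C_s$ contained in $[z-n,z]$. Its integral over $\bS$ is therefore $\sum_s\min(|C_s|,n)-n$. Subtracting $nd$, we get
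$$\delta(E')=\sum_{s=1}^r\big(\min(|C_s|,n)-|C_s\cap\La|\big)\ .$$
Each term is nonnegative, and vanishes only if $s'=s$ or $s'=s+r-1$. In the second case $\zeta_{s-1}\ne0$ on $E'$, which excludes the first case for $s-1$. So if all terms vanish, the same case holds for all $s$, and $d=0$ or $d=r-1$. This proves (a).

The end $a_s$ is active exactly when $|C_s|>n$. The arcs which start in $[z-n,z]$ and cover $z$ are the active arcs starting there and all inactive arcs covering $z$. Their number is $\rk_z(E')+\chi(z)$. So $\psi(z)+\chi(z)$ is the number of inactive arcs covering $z$. This gives (b). It also gives (c), since $d+\chi(z)$ arcs cover $z$ in all.
\end{proof}

For a complete flag $0=E_0\subset\cdots\subset E_{r-1}=E$ define the {\it cost} of the step $k$ by
$$\gamma_k=\rho(E_k)-\kappa(E_{k-1})\ .$$

\begin{lemma}\label{le:flags}
The pencil $\bM_\La$ is simple, and its width is the minimum of $\max_k\gamma_k$ over all complete flags in $E$.
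\end{lemma}

\begin{proof}
For $P'\subset P$ let $E(P')\subset E$ be spanned by all components of all vectors of $P'$. The images of $P'$ under the coefficients of $\bM_\La$ span a space of dimension $\rho(E(P'))$. For $E'\subset E$ put $P(E')=\bigoplus_j(E'\cap K_j)$; it has dimension $\kappa(E')$. Since $P'\subset P(E(P'))$, we obtain
$$\nu(P',P'')\ge\rho(E(P''))-\kappa(E(P'))\ .$$
If $P'\ne0$ is tight, Lemma \ref{le:chords}(a) gives $E(P')=E$, and then $\dim P'=\rho(E)=\dim P$. So the pencil is simple and $E(P)=E$.

Given a complete flag $(P_j)$, refine the chain $E(P_j)$ to a complete flag. Both $\rho$ and $\kappa$ are increasing, so each cost is at most some $\nu(P_j,P_{j+1})$. Conversely, given $(E_k)$, refine the chain $P(E_k)$. A step between $P(E_{k-1})$ and $P(E_k)$ has $\nu\le\gamma_k$. Now use (\ref{eq:width}).
\end{proof}

\begin{lemma}\label{le:symmetry}
The width of $\bM_\La$ does not change if $\La$ is replaced by its mirror image under $z\mapsto-z$ or by its complement.
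\end{lemma}

\begin{proof}
The mirror image replaces $\rk_z$ by $\rk_{n-z}$, and $z\mapsto n-z$ preserves $\bS_\pm$.

Mark the objects attached to the complement by a star. Taking partial sums identifies $E$ with the space of functions on the set of gaps modulo constants. So $E^*$ is dual to $E$. For $z\notin\ZZ$ the space $K(z)$ consists of the functions that are constant on the gaps meeting $[z-n,z]$. Its annihilator is therefore $K^*(z+n)$. It follows that
$$\rho^*(E'^\perp)=\kappa(E)-\kappa(E'),\qquad \kappa^*(E'^\perp)=\rho(E)-\rho(E')\ .$$
Since $\rho(E)=\kappa(E)$, the flag of annihilators has the same costs in reverse order.
\end{proof}

We may now assume that the summit is a gap. We lift the ends to the line so that
$$n\le a_1<b_1<\cdots<a_r<b_r\le3n\ .$$
For a flag $(E_k)$ put $\delta_k=\delta(E_k)$ and $X_k=\{z\in\bS:\rk_z(E_k)>\rk_z(E_{k-1})\}$. Then
\begin{equation}\label{eq:cost}
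\delta_k-\delta_{k-1}=|X_k|-n,\qquad \gamma_k=\delta_{k-1}+|X_k\cap\bS_+|=\delta_k+|\bS_-\setminus X_k|\ .
\end{equation}
We will also use that, for $n<b<a<3n$ with $a-b<n$,
\begin{equation}\label{eq:arc}
\big|[b,a+n]\cap\bS_+\big|=\max(2n-b,0)+\max(a-2n,0)=a-b+\alt[b,a]\ .
\end{equation}

\subsection{Two explicit flags}
Declare some of the gaps, but not all, to be {\it filled}. The blocks and the filled gaps merge into arcs, which we call {\it strings}. Let $E'$ consist of the vectors with zero sum on each string. Then $\rk_z(E')$ is $|H(z)|$ minus the number of strings contained in $[z-n,z]$. Integrating, we get
\begin{equation}\label{eq:strings}
\delta(E')=\sum_{\text{strings }C}\big(\min(|C|,n)-|C\cap\La|\big)\ .
\end{equation}
This is at most the total length of the filled gaps. Filling $r-1$ gaps one at a time produces a complete flag. If the step $k$ fills the gap $[b,a]$ between the strings $[a',b]$ and $[a,b']$, then
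\begin{equation}\label{eq:merge}
X_k=[b,a'+n]\cup[b',a+n]\subset[b,a+n]\ ,
\end{equation}
where an interval with reversed ends is empty.

{\it The first flag.} Fill the gaps other than the summit in order of decreasing altitude. Suppose that the first $k$ of them contain $l$ cells, and that the $k$-th has altitude $d$. Then $d_l\ge d$. By (\ref{eq:cost})--(\ref{eq:merge}), $\gamma_k\le l+d\le\eta$.

{\it The second flag.} By Lemma \ref{le:symmetry} we may assume that $a_1$ is a highest end. All other ends then lie in $[2n-\theta,2n+\theta]$. Go around the circle, filling $[b_k,a_{k+1}]$ at the step $k$. There are three cases.

1. $a_{k+1}\le2n$. Then $\gamma_k\le(b_k-b_1)+(2n-b_k)\le\theta$.

2. $b_k\ge2n$. By (\ref{eq:strings}), $\delta_{k-1}$ is at most the total length of the blocks $k+1,\ldots,r$. So $\gamma_k\le(b_r-a_{k+1})+(a_{k+1}-2n)\le\theta$.

3. $b_k<2n<a_{k+1}$. Then $\gamma_k$ is at most the total length of the gaps other than the summit. This length is $n-(a_1+2n-b_r)\le b_r-2n\le\theta$.

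Hence the width of $\bM_\La$ is at most $w(\La)$.

\subsection{The lower bound}
Let $(E_k)$ be an arbitrary complete flag with all costs less than $\theta$. We must show that some cost is at least $\eta$. By (\ref{eq:cost}) and Lemma \ref{le:chords}(a),
\begin{equation}\label{eq:small}
|X_k\cap\bS_+|<\theta<n,\qquad|\bS_-\setminus X_k|<\theta<n\qquad\text{for all }k\ .
\end{equation}

Step 1. {\it Both $a_1$ and $b_r$ have altitude at least $\theta$.} Suppose that $\alt(b_r)<\theta$. At least two ends have altitude $\ge\theta$, so $b_1\le2n-\theta$. Take the first $k$ such that $\zeta_1\ne0$ on $E_k$. Then $X_k\supset[b_1,a_1+n]\supset[2n-\theta,2n]$, contrary to (\ref{eq:small}). The case of $a_1$ is the mirror image.

Step 2. {\it One of the sets $X_k$ consists of two arcs, and each of the others is a single arc.} As $z$ increases, $\rk_z(E')$ rises by one on reaching an active right end, and drops by one on leaving a point $a+n$ with $a$ an active left end. It has no other jumps. By (\ref{eq:small}), $X_k$ is neither empty nor the whole circle. So it is a nonempty union of disjoint closed arcs, possibly points. These arcs begin at the right ends activated at the step $k$, and finish at the points $a+n$ for the left ends $a$ activated at that step. There are $r$ left ends and $r-1$ steps, which proves the assertion. Denote the exceptional step by $k^*$.

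Step 3. {\it Both $a_1$ and $b_r$ are activated at the step $k^*$, and the open arc $J=(a_1-n,b_r-2n)\subset\bS_-$ is a component of $\bS\setminus X_{k^*}$.} At the step $k$ activating $a_1$, a component of $\bS\setminus X_k$ begins at $a_1-n\in[0,n)$. The arc $[a_1-n,n]$ has length $\alt(a_1)\ge\theta$, so by (\ref{eq:small}) this component lies in $\bS_-$. In the same way, at the step activating $b_r$, the component finishing at $b_r-2n$ lies in $\bS_-$. But no $X_k$ contains $\bS_+$. So both components belong to the step $k^*$, and they coincide.

Step 4. Put $Y_{k^*}=X_{k^*}\cup J$, and $Y_k=X_k$ for $k\ne k^*$. Each $Y_k$ is a single arc from a right end $\beta_k$ to a point $\alpha_k+n$. The $\alpha_k$ run through $a_2,\ldots,a_r$, and the $\beta_k$ through $b_1,\ldots,b_{r-1}$. All of them lie in $(n,3n)$. If $\alpha_k-\beta_k\ge n$, then $Y_k=[\beta_k,\alpha_k-n]$ misses $\bS_-$. If $\beta_k-\alpha_k>n$, then $Y_k=[\beta_k-2n,\alpha_k+n]$ contains $\bS_+$. Both contradict (\ref{eq:small}). Hence $Y_k$ is the image of the real interval $[\beta_k,\alpha_k+n]$, of length less than $2n$.

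For noninteger $z\in(n,3n)$ put
$$\varphi_k(z)=\#\{j\le k:\beta_j<z\}-\#\{j\le k:\alpha_j<z\}\ .$$
Then $\varphi_{r-1}$ is the indicator function of the gaps other than the summit. Let $\psi_k$ be the function $\psi$ of $E_k$. For $k\ne k^*$, the difference $\psi_k-\psi_{k-1}$ is the indicator of $[\beta_k,\alpha_k+n]$ minus that of $[\alpha_k,\alpha_k+n]$. So it equals $\varphi_k-\varphi_{k-1}$. Parts (c) and (b) of Lemma \ref{le:chords} now give
\begin{equation}\label{eq:phi}
\varphi_k=\psi_k\ge0\quad(k<k^*),\qquad \varphi_{k^*}-\varphi_{r-1}=\psi_{k^*}+\chi\ge0\ .
\end{equation}

Step 5. Choose $l$ with $\eta=d_l+l$. Let $\Gamma$ be the union of $l$ highest cells in the gaps other than the summit. Take the first $k$ such that $\varphi_k\ge1$ on $\Gamma$. By (\ref{eq:phi}), $k\le k^*$ and $\varphi_{k-1}\ge0$. By the choice of $k$, we have $\beta_k<\alpha_k$, and $C=[\beta_k,\alpha_k]$ contains a cell of $\Gamma$. Moreover $\varphi_k\ge0$ everywhere and $\varphi_k\ge1$ on $\Gamma\cup C$.

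By (\ref{eq:cost}), $\delta_{k-1}=\sum_{j<k}(\alpha_j-\beta_j)=\int\varphi_{k-1}$. Since $X_k\cap\bS_+=Y_k\cap\bS_+$, formula (\ref{eq:arc}) gives
$$\gamma_k=\int\varphi_k+\alt C\ \ge\ l+|C\setminus\Gamma|+\alt C\ .$$
The interval $C$ contains a point of altitude at least $d_l$. So its part of altitude less than $d_l$ has length at least $d_l-\alt C$, and this part is disjoint from $\Gamma$. Therefore $\gamma_k\ge l+d_l=\eta$.

This completes the proof of Theorem \ref{th:width}. \qed

\subsection{Proof of Theorem \ref{th:main}}
(a) The entries of $x$ and of the matrix $xy$ in Corollary \ref{cor:uv} generate the same algebra. So we may assume that $u=v=\wnot$. By Lemma \ref{le:cut} and Theorem \ref{th:width}, operations over $\kk$ bring each matrix $N$ occurring in (\ref{eq:t}) to a block triangular form with $n$-banded diagonal blocks. These blocks are invertible by Theorem \ref{th:factor}. Lemma \ref{le:band} gives $\hgt t_k\le n$, and also $\hgt h_j\le n-j$.

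(b) All $Z_a$ and $M_\La$ are full, so the factorization exists. By Lemma \ref{le:tau}(c), Cramer's rule and (\ref{eq:t product}), we have, modulo commutators,
\begin{equation}\label{eq:monomial}
t_k=\pm\frac{D(\La')}{D(\La)}\quad(i_k<0),\qquad t_k=\pm\frac{D(\La^{i-1}_k)\,D(\La^{i+1}_k)}{D(\La)\,D(\La')}\quad(i_k>0),
\end{equation}
where $D(\La)=\Det\tau_\La=\pm\Det M_\La/\prod_s\Det Z_{a_s}$.

Consider the nonempty corners $\bZ_a$ and the pencils $\bM_{\La^i_k}$ of the distinct sets $\La^i_k$ with at least two blocks. We claim that they are pairwise inequivalent. For $1\le i<n$ the sequence $\La^i_0,\ldots,\La^i_m$ changes only at the letters $\pm i$, and it begins and ends with a single arc. So our list has at most $(2n-1)+m-(n-1)=n^2$ members, as $m=n(n-1)$. Formulas (\ref{eq:t}) and (\ref{eq:monomial}) also hold for commuting variables $x_{ij}$. They show that the determinants of these pencils generate the field $\kk(x_{ij})$. Hence the determinants are algebraically independent, and the claim follows.

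{\it Lower bound.} By Lemma \ref{le:ord} and (\ref{eq:monomial}), $t_k$ has order $-1$ at $\bM_\La$ if $\La$ has at least two blocks. The same holds for $\La'$ if $i_k>0$.

Put $\Omega=\La\cup\La'$. The sets in the denominators of (\ref{eq:monomial}) contain $p$ and not $q$. So neither $p$ nor $q-1$ is a left end for them. One set in the numerator is $\Omega\setminus\{p\}$, and it has the left end $p$ if $p+1\in\Omega$. One set in the numerator contains $q$ and lies in $\Omega\cup\{q\}$, and it has the left end $q-1$ if $q-1\notin\Omega$. Thus $t_k$ has negative order at $\bZ_p$ in the first case, and at $\bZ_{q-1}$ in the second case if $q>1$. These corners have widths $p$ and $q-1$. Lemma \ref{le:ord} and Theorem \ref{th:width} give the lower bound.

{\it Upper bound.} By Lemma \ref{le:band} it suffices to find a representation of $t_k$ whose nonconstant factors are among the pencils just listed. By (\ref{eq:c}), $c^\La_{pq}$ has a representation with the pencil $\left(\begin{smallmatrix}1&\tilde f\\0&N\end{smallmatrix}\right)$, whose factors are given by Lemma \ref{le:cut}.

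If $i_k<0$, this is the required representation. Indeed, $q-1\notin\La\setminus\{p\}$ means that either $q-1\notin\Omega$, or $q-1=p$ and then $p+1\in\Omega$.

If $i_k>0$, the sets $\La$ and $\La'$ have the same intersection with $[1,n]$. So the difference in (\ref{eq:t}) gives the required representation unless $q=p+1$. In that case it has one unwanted factor, $\bZ_p$, with $p<n$. But (\ref{eq:t product}) and (\ref{eq:product}) then give a second representation. By Lemma \ref{le:cut}, the only corners that can occur in it are $\bZ_{d-1}$ and $\bZ_d$, where $n<d\le2n$. By Theorem \ref{th:CR}, every factor of a minimal representation occurs in both, so $\bZ_p$ is not among them.

Finally, if $k=1$ and $i_1=1$, then $p=n$ and $n+1\in\La'=(n-1,2n-1]$. This completes the proof of Theorem \ref{th:main}. \qed

\section{Factorizations in the unipotent subgroup}
\label{sec:unipotent}

For $u=1$, the setting of \cite{bfz,bz}, about half as many nested inversions suffice.

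\begin{theorem}\label{th:unipotent}
Let $\ii$ be a reduced word, in positive letters, for any $v\in S_n$. Let $x=x_\ii(t)$, where the $t_k$ are nonzero elements of a skew field. Then
$$\hgt t_k\le\lfloor(n-1)/2\rfloor\qquad\text{for all }k\ .$$
For every $n$ this bound is attained by the generic unitriangular matrix and a suitable reduced word for $\wnot$.
\end{theorem}

\begin{proof}
Appending letters with parameter $1$, we may assume that $v=\wnot$. Let $y=x_\jj(1,\ldots,1)$, where $\jj$ is a reduced word for $\wnot$ in negative letters. This matrix is lower unitriangular. We use the proof of Theorem \ref{th:factor} for the matrix $yx$ and the word $\jj\ii$.

At a position $k$ of $\ii$ we have $u_k=1$. The parameter $t_k$ is the $i$-th coordinate of $g^{i+1}_k-g^{i+1}_{k-1}$, and $g^{i+1}_k$ is the projection of $e_{i+1}$ to $B^i_k$ along $A^i_k$. By Lemma \ref{le:tau}(a), this projection is computed by inverting the matrix (\ref{eq:M}) for the blocks of $\La$, cut at the point $0$. As in Lemma \ref{le:cut}, the cut only adds the diagonal block $Z_0=I$. The same applies to $\La'$.

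Here $\La\cap\bS_-$ consists of the cells $1,\ldots,i$, where $0<i<n$. So each block involves an initial segment of the rows of $yx$, and constant row operations replace $yx$ by $x$. By Lemma \ref{le:band}, it remains to show that for $r\ge2$ the pencil $\bM_\La$ has width less than $n/2$ after we make $x$ unitriangular.

Take a flag $(E_k)$ in $E$. Pass from $P(E_{k-1})$ to $P(E_k)$ by enlarging the summands in $K_1,\ldots,K_n$, in this order. Consider the step $P'\subset P''$ which enlarges the $j$-th summand. Since $x$ is unitriangular, only the rows $1,\ldots,j-1$ of $x$ can contribute to $\nu(P',P'')$ more than the projection of $E_{k-1}$. Therefore
$$\nu(P',P'')\le\delta_{k-1}+\big|X_k\cap[1-j,j-1]\big|-(j-1)\le\gamma'_k\ ,$$
where
$$\gamma'_k=\delta_{k-1}+\big|\bS_+\cap X_k\cap(-X_k)\big|=\delta_k+\big|\bS_+\setminus(X_k\cup(-X_k))\big|\ .$$
We will find a flag with all $\gamma'_k<n/2$.

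Reflecting $\La$ in the point $3n/2$ replaces $X_k$ by $-X_k$ and preserves $\gamma'_k$. We apply this reflection if $3n/2$ is a right end. In either case the open arc $(0,n)$ contains exactly one end, and it is a left end only if we have reflected. Number the blocks on the line so that $b_1$ is the least right end greater than $3n/2$. Then $b_r<7n/2$. Fill the gap $[b_k,a_{k+1}]$ at the step $k$. By (\ref{eq:merge}) and (\ref{eq:strings}),
$$X_k=[b_k,a_1+n]\cup[b_{k+1},a_{k+1}+n],\qquad \delta_{k-1}\le b_k-b_1,\qquad \delta_k\le b_r-b_{k+1}\ .$$

Case I: $a_{k+1}\le2n$. Then $X_k\subset[b_k,3n]$, and $\gamma'_k\le(b_k-b_1)+(2n-b_k)<n/2$.

Case II: $a_{k+1}\ge3n$. Then $X_k\supset[b_{k+1},4n]$, and $\gamma'_k\le(b_r-b_{k+1})+(b_{k+1}-3n)<n/2$.

Case III: $2n<a_{k+1}<3n$. Then we have reflected, so $a_1=3n/2$, $b_k\le2n$ and $b_{k+1}\ge3n$. The set $X_k\cup(-X_k)$ contains $[7n/2,4n]$ and $[b_{k+1},a_{k+1}+n]$. If these intervals meet, the estimate of Case II applies. Otherwise put $\ell=b_{k+1}-a_{k+1}$. The two intervals leave a part of $\bS_+$ of length $\ell-n/2$, and $\delta_k<n-\ell$ by (\ref{eq:strings}). Again $\gamma'_k<n/2$.

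This proves the bound. For sharpness let $n\ge3$, the case $n=2$ being trivial. Put $s=\lfloor(n-1)/2\rfloor$ and $i=n-s$. Let $\ii$ be a reduced word for $\wnot$ ending in $i$, and let $x$ be the generic unitriangular matrix over the free field. The pencils of Theorem \ref{th:factor} for $yx$ are invertible at $x=x_\ii(1,\ldots,1)$, so they are full. By uniqueness of the Gauss decomposition, $x=x_\ii(t)$.

Let $t_m$ be the last parameter. The vector $g^{i+1}_{m-1}=e_{i+1}-e_it_m$ lies in $B^i_{m-1}$, which is spanned by $\tau_{n+i},e_{i+2},\ldots,e_n$. The first $s$ rows of $x$ annihilate $\tau_{n+i}$. So, by Cramer's rule,
$$t_m=\pm\Det x_{[1,s],[i+1,n]}\big/\Det x_{[1,s],\{i\}\cup[i+2,n]}$$
modulo commutators. Since $i>s$, these are two inequivalent $s\times s$ matrices of distinct variables. Lemma \ref{le:ord} gives $\hgt t_m\ge s$.
\end{proof}

\end{document}
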